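\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ls}{L^{3}_{\mathrm{s}}}
\newcommand{\LLs}{\mathbb{L}^{3}_{\mathrm{s}}}

\begin{document}

\title[The stochastic Navier-Stokes equations with small $L^3$ data]{A short proof of almost global existence for the stochastic Navier-Stokes equations with small $L^3$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
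Kukavica and Xu showed that the Navier-Stokes equations on the three-dimensional torus, driven by a small multiplicative noise, have a global solution with probability close to~$1$ when the initial velocity is small in~$L^3$. We give a short, self-contained proof. Once the velocity in the nonlinear term is retracted onto a small ball of $L^3$, the equation is solved for all times by one application of the contraction principle. The contraction estimate follows, one Fourier mode at a time, from the It\^o isometry. It also yields pathwise uniqueness among all solutions with continuous paths in~$L^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec01}

This note is concerned with the stochastic Navier-Stokes equations (SNSE)
\begin{align}
\begin{split}
 &\partial_t u-\Delta u+\cP((u\cdot\nabla)u)=\sigma(t,u)\dot W(t),\\
 &\nabla\cdot u=0,\qquad u(0)=u_0,
\end{split}
\label{EQ01}
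\end{align}
with periodic boundary conditions in three dimensions. The unknown $u$ is the velocity, $\cP$ is the Leray projector, and $W$ is a cylindrical Wiener process. The datum $u_0$ is a random divergence-free field with zero average in the scaling-critical space~$L^3(\TT^3)$.

In the absence of noise, global existence for small $L^3$ data is due to Kato~\cite{K1}, and uniqueness in $C([0,T],L^3)$ to Furioli, Lemari\'e-Rieusset, and Terraneo~\cite{FLT}. The study of the SNSE goes back to Bensoussan and Temam~\cite{BeT}. Strong solutions with multiplicative noise and subcritical data were constructed in \cite{MR,GZ,Ki}, and for $L^p$ data with $p>3$ in~\cite{KXZ,KX1}. Critical Besov spaces were treated by Du and Zhang~\cite{DZ} and by Agresti and Veraar~\cite{AV}. The latter work, which rests on stochastic maximal regularity, covers spaces containing $L^3$ and includes a small data result in those spaces.

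The theorem we revisit is due to Kukavica and Xu~\cite{KX2}. It provides, for small data and small noise, a solution which is continuous in $L^3$, obeys the $L^3$ energy inequality, and is global with large probability. Their proof expands the datum in a series of regular pieces, solves an infinite system of truncated equations in $L^6$, and sums the solutions. The method was extended to $H^{1/2}$ data in \cite{AKX1} and to large $L^3$ data, locally in time, in~\cite{AKX2}. A different route to the local $L^3$ theory, on $\RR^3$, was recently taken by Podder and Kumar~\cite{PK}. They cut off the accumulated $L^5_{t,x}$ norm, use stochastic integration in Banach spaces, and join short-time solutions at stopping times; their global result concerns the tamed equation.

Here we prove the theorem of \cite{KX2} with one truncation and one fixed point, directly on $[0,\infty)$. Let $\Pi$ be the radial retraction of $L^3$ onto the ball of radius $\delta$, and replace $u\otimes u$ by $F(u)=\Pi u\otimes\Pi u$. Then
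\begin{equation*}
 \|F(u)\|_{9/4}\le\delta\|u\|_9
 \qquad\text{and}\qquad
 \|F(u)-F(v)\|_{3/2}\le4\delta\|u-v\|_3 .
\end{equation*}
By the first inequality and the $L^3$ energy estimate, the Picard map preserves a ball of $L^3_\omega L^3_tL^9_x$. We do not attempt to estimate differences in that norm. Instead, we use that a force $\nabla\cdot f$ with $f\in L^2_tL^{3/2}_x$ produces a velocity in $L^2_tL^3_x$. This is a Hilbert space fact, since $L^{3/2}\subset H^{-1/2}$ and $H^{1/2}\subset L^3$, and so the noise is handled by the It\^o isometry. By the second inequality, the Picard map is then a contraction in the weaker norm. Markov's inequality shows that, with large probability, the truncation is never active. No decomposition of the data, subcritical theory, or continuation argument is needed. Moreover, the assumption on the noise in $L^6$ made in \cite{KX2} can be dropped, and uniqueness holds without the additional bounds on the solutions used in \cite{KX2,AKX2}.

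The ingredients have precedents. Estimating a difference of solutions in $L^2_tH^{1/2}_x$ is a known way to prove deterministic uniqueness in $C([0,T],L^3)$; see Marchand and Paicu~\cite{MP} and \cite[Chapter~5]{BCD}. Contracting in a weak norm on a ball of a strong norm is Kato's device~\cite{K2}, and radial cutoffs appear in the globally modified equations of~\cite{CRK}. Lemma~\ref{L02} is a version of the energy estimates in \cite{Kr,KXZ,KX2}, and we prove it in full. For the splitting of a solution into a small and a bounded part in the stochastic setting, see~\cite{GK,CG}. Our contribution is the observation that, after the truncation in $L^3$, the uniqueness estimate also gives existence.

Section~\ref{sec02} contains the statement of the theorem and two estimates for the linear problem. In Section~\ref{sec03}, we solve the truncated equation (Lemma~\ref{L04}) and deduce the theorem.

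\section{Preliminaries and linear estimates}\label{sec02}

\subsection{Notation and the main result}

We equip $\TT^3=(\RR/2\pi\mathbb{Z})^3$ with the normalized Lebesgue measure, so that the $L^p$ norm $\|\cdot\|_p$ is nondecreasing in~$p$. The symbol $|\cdot|$ stands for the Euclidean or the $l^2$ norm, $\hat h(k)$ for the Fourier coefficients of $h$, and $C$ for absolute constants. The projector $\cP$ acts on $\hat h(k)$, for $k\neq0$, as the orthogonal projection onto $k^{\perp}$; it is bounded on $L^p$ for $1<p<\infty$. We write $u\otimes u=(u_mu)_{m=1}^3$ and $\nabla\cdot f=\sum_m\partial_mf_m$.

Fix a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions, and let $W=(W_l)_{l\ge1}$ consist of independent $(\cF_t)$-Brownian motions. A noise coefficient is a sequence of vector fields $g=(g_l)_{l\geq1}$, with $g\,dW=\sum_lg_l\,dW_l$ and $\|g\|_p=\|(\sum_l|g_l|^2)^{1/2}\|_p$. Let $\Ls$ be the space of divergence-free fields in $L^3$ with zero average, and let $\LLs$ consist of those $g$ for which $\|g\|_3<\infty$ and all $g_l$ belong to~$\Ls$. We assume that $\sigma\colon[0,\infty)\times\Ls\to\LLs$ is Borel measurable and satisfies
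\begin{equation}
 \sigma(t,0)=0,\qquad
 \|\sigma(t,u)-\sigma(t,v)\|_3\le\epsilon_\sigma\|u-v\|_3,
 \qquad t\ge0,\quad u,v\in\Ls .
\label{EQ02}
\end{equation}

We shall use the Sobolev embedding $H^{1/2}\subset L^3$ and its dual in the form
\begin{equation}
 \|h\|_3^2\le C\sum_{k\ne0}|k|\,|\hat h(k)|^2\quad\text{if }\hat h(0)=0,
 \qquad\qquad
 \sum_{k\ne0}|k|^{-1}|\hat h(k)|^2\le C\|h\|_{3/2}^2 .
\label{EQ03}
\end{equation}
Every smooth scalar function $h$ with zero average also satisfies
\begin{equation}
 \|h\|_9^3\le C\int_{\TT^3}|h|\,|\nabla h|^2\,dx ,
\label{EQ04}
\end{equation}
an inequality used in \cite{KX2} as well. To verify it, let $y=|h|^{1/2}h$, and define $b\in\RR$ by $|b|^{1/2}b=\int y$. Then $|h-b|^{3/2}\le2|y-\int y|$ pointwise, and the Sobolev-Poincar\'e inequality gives
\begin{equation*}
 \|h-b\|_9^3\le4\Bigl\|y-\int y\Bigr\|_6^2\le C\|\nabla y\|_2^2=\frac{9C}{4}\int_{\TT^3}|h|\,|\nabla h|^2\,dx .
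\end{equation*}
Since $|b|=|\int(h-b)|\le\|h-b\|_9$, we obtain~\eqref{EQ04}. Finally, the functionals $\|h\|_9$ and $\|\nabla(|h|^{3/2})\|_2$, with values in $[0,\infty]$, are lower semicontinuous on~$L^3$. This follows from weak compactness and the continuity of $h\mapsto|h|^{3/2}$ from $L^3$ to~$L^2$.

\begin{Theorem}[Almost global existence and uniqueness for small $L^3$ data]\label{T01}
There are absolute constants $c,\delta\in(0,1]$ and $C$ with the following property. Assume \eqref{EQ02} with $\epsilon_\sigma\le\delta$, and let $p_0\in(0,1]$ and $0<\epsilon_0\le cp_0$. If $u_0\colon\Omega\to\Ls$ is $\cF_0$-measurable and
\begin{equation}
 \EE\|u_0\|_3\le\epsilon_0,
\label{EQ05}
\end{equation}
then \eqref{EQ01} has a solution $(u,\tau)$ such that $\PP(\tau<\infty)\le p_0$ and
\begin{equation}
 \EE\biggl[\one_{\{\tau>0\}}\sup_{0\le t\le\tau}\|u(t)\|_3^3
 +\int_0^\tau\sum_{j=1}^3\bigl\|\nabla(|u_j|^{3/2})\bigr\|_2^2\,dt\biggr]
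 \le C\min\bigl\{p_0^{-2}\epsilon_0^3,\ \EE\|u_0\|_3^3\bigr\}.
\label{EQ06}
\end{equation}
If $\|u_0\|_3\le\epsilon_0$ almost surely, then $\PP(\tau>0)=1$, and the right side of \eqref{EQ06} is at most $C\epsilon_0^3$. Any two solutions $(u,\tau)$ and $(v,\eta)$ with the datum $u_0$ coincide on $[0,\tau\wedge\eta]$ almost surely.
\end{Theorem}

By a solution we mean a pair $(u,\tau)$ in which $\tau$ is a stopping time with values in $[0,\infty]$, the process $u(\cdot\wedge\tau)$ is adapted and has continuous paths in $\Ls$, and
\begin{equation}
 (u(t\wedge\tau),\phi)=(u_0,\phi)
 +\int_0^{t\wedge\tau}\Bigl((u,\Delta\phi)+\sum_{m=1}^3(\cP(u_mu),\partial_m\phi)\Bigr)ds
 +\int_0^{t\wedge\tau}(\sigma(s,u),\phi)\,dW
\label{EQ07}
\end{equation}
almost surely, for all $t\ge0$ and all smooth vector fields~$\phi$. When $\tau=\infty$, the interval $[0,\tau]$ means $[0,\infty)$. No moment condition is part of this definition; the moments of the constructed solution are controlled by~\eqref{EQ06}.

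\begin{Remark}\label{R01}
Theorem~\ref{T01} contains \cite[Theorem~2.1]{KX2}. There, the energy bound is displayed without the indicator, and unbounded data are reduced to bounded ones by discarding an event on which $\tau$ is set to~$0$. The indicator in \eqref{EQ06} records this convention. Under \eqref{EQ05} alone it cannot be omitted, since $\EE\|u_0\|_3^3$ may be infinite. Omitting it adds at most $\EE\|u_0\|_3^3$ to the left side. The factor $p_0^{-2}$ is also necessary: if $p_0\le1/2$, and $\|u_0\|_3$ equals $\epsilon_0/(2p_0)$ with probability $2p_0$ and vanishes otherwise, then $\PP(\tau=0)\le p_0$ forces the left side of \eqref{EQ06} to be at least $\epsilon_0^3/(8p_0^2)$.
\end{Remark}

\subsection{The stochastic Stokes system}

Consider the linear problem
\begin{equation}
 \partial_tz-\Delta z+\cP\nabla\cdot f=g\dot W,\qquad z(0)=z_0 .
\label{EQ08}
\end{equation}
We always assume that $z_0\colon\Omega\to\Ls$ is $\cF_0$-measurable and that $f$ and $g$ are progressively measurable, with paths in $L^2_{\mathrm{loc}}([0,\infty),L^{3/2})$ and $L^2_{\mathrm{loc}}([0,\infty),\LLs)$, respectively. The weak formulation is analogous to~\eqref{EQ07}. Testing with $e^{-ik\cdot x}$ gives a linear stochastic differential equation for $\hat z(t,k)$, whose only solution is
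\begin{equation}
 \hat z(t,k)=e^{-|k|^2t}\hat z_0(k)
 -\int_0^te^{-|k|^2(t-s)}\,\widehat{\cP\nabla\cdot f}(s,k)\,ds
 +\int_0^te^{-|k|^2(t-s)}\hat g(s,k)\,dW(s).
\label{EQ09}
\end{equation}
We denote by $Z(z_0,f,g)$ the Fourier series with these coefficients. It is linear in the data, and $\hat z(t,0)=0$ and $k\cdot\hat z(t,k)=0$. A process which satisfies \eqref{EQ08} weakly up to a stopping time agrees with $Z(z_0,f,g)$ up to that time.

The first lemma will be applied to differences. For $\lambda\ge1$, set
\begin{equation*}
 [h]_{p,\lambda}=\Bigl(\EE\int_0^\infty e^{-2\lambda t}\|h(t)\|_p^2\,dt\Bigr)^{1/2}.
\end{equation*}

\begin{Lemma}[An estimate in the weak norm]\label{L01}
There is an absolute constant $C_1\ge1$ such that, for all $\lambda\ge1$, the process $z=Z(0,f,g)$ satisfies
\begin{equation*}
 [z]_{3,\lambda}^2+\lambda^{1/2}[z]_{2,\lambda}^2
 \le C_1\bigl([f]_{3/2,\lambda}^2+\lambda^{-1/2}[g]_{2,\lambda}^2\bigr).
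\end{equation*}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
We may assume that the right side is finite. Fix $k\ne0$, and let $\mu=|k|^2+\lambda$. By \eqref{EQ09},
\begin{equation*}
 e^{-\lambda t}\hat z(t,k)
 =-\int_0^te^{-\mu(t-s)}e^{-\lambda s}\,\widehat{\cP\nabla\cdot f}(s,k)\,ds
 +\int_0^te^{-\mu(t-s)}e^{-\lambda s}\hat g(s,k)\,dW(s),
\end{equation*}
where $|\widehat{\cP\nabla\cdot f}(s,k)|\le|k|\,|\hat f(s,k)|$. Applying Young's convolution inequality to the first integral and the It\^o isometry to the second, we get
\begin{equation*}
 \EE\int_0^\infty e^{-2\lambda t}|\hat z(t,k)|^2\,dt
 \le\EE\int_0^\infty e^{-2\lambda t}
 \Bigl(\frac{2|k|^2}{\mu^2}|\hat f(t,k)|^2+\frac1\mu|\hat g(t,k)|^2\Bigr)dt .
\end{equation*}
Multiply this by $|k|+\lambda^{1/2}$, which is at most $2\mu^{1/2}$. The two coefficients on the right are then bounded by $4|k|^{-1}$ and $2\lambda^{-1/2}$. Summing over $k\neq0$ and using \eqref{EQ03} and Parseval's identity gives the assertion.
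\end{proof}

The second lemma controls the energy
\begin{equation*}
 \cE(z)=\sup_{t\ge0}\|z(t)\|_3^3
 +\int_0^\infty\Bigl(\|z\|_9^3+\sum_{j=1}^3\bigl\|\nabla(|z_j|^{3/2})\bigr\|_2^2\Bigr)dt .
\end{equation*}

\begin{Lemma}[An $L^3$ energy estimate]\label{L02}
Suppose that
\begin{equation*}
 Q=\EE\biggl[\|z_0\|_3^3+\int_0^\infty\bigl(\|f\|_{9/4}^3+\|g\|_3^3\bigr)\,dt\biggr]<\infty .
\end{equation*}
Then $z=Z(z_0,f,g)$ is an adapted weak solution of \eqref{EQ08} with continuous paths in $\Ls$, and $\EE\,\cE(z)\le C_2Q$, where $C_2\ge1$ is an absolute constant.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L02}]
Assume first that the data are trigonometric polynomials in $x$ of a fixed degree. Then $z$ is a continuous It\^o process in a finite-dimensional space. A component $y=z_j$ has zero average and solves $dy=(\Delta y+\nabla\cdot\tilde f)\,dt+\tilde g\,dW$, where $\|\tilde f\|_{9/4}\le C\|f\|_{9/4}$ and $\|\tilde g\|_3\le\|g\|_3$. Denote
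\begin{equation*}
 D=\int_{\TT^3}|y|\,|\nabla y|^2\,dx=\frac49\bigl\|\nabla(|y|^{3/2})\bigr\|_2^2,
 \qquad
 G=\|\tilde f\|_{9/4}^2+\|\tilde g\|_3^2 .
\end{equation*}
It\^o's formula for the $C^2$ function $y\mapsto\|y\|_3^3$ and an integration by parts yield
\begin{equation*}
 d\|y\|_3^3+6D\,dt=\int_{\TT^3}\bigl(3|y|\,|\tilde g|^2-6|y|\nabla y\cdot\tilde f\bigr)\,dx\,dt+dM,
 \qquad
 dM=3(|y|y,\tilde g)\,dW,
\end{equation*}
with $M(0)=0$. By $2|\nabla y|\,|\tilde f|\le|\nabla y|^2+|\tilde f|^2$ and H\"older's inequality,
\begin{equation}
 \|y(t)\|_3^3+3\int_0^tD\,ds\le\|y(0)\|_3^3+3\int_0^t\|y\|_9\,G\,ds+M(t).
\label{EQ10}
\end{equation}
Let $\rho=n\wedge\inf\{t\geq0:\|y(t)\|_3\ge n\}$, and put
\begin{equation*}
 Y=\EE\biggl[\sup_{t\le\rho}\|y(t)\|_3^3+\int_0^\rho D\,dt\biggr],
 \qquad
 J=\EE\int_0^\rho\|y\|_9\,G\,dt .
\end{equation*}
The quantity $Y$ is finite, since $\|y\|_3\le\max\{n,\|y(0)\|_3\}$ on $[0,\rho]$ and all norms on a finite-dimensional space are equivalent. H\"older's inequality and \eqref{EQ04} give $J\le CY^{1/3}Q^{2/3}$. Also,
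\begin{equation*}
 d\langle M\rangle\le9\|y\|_3^4\|\tilde g\|_3^2\,dt\le9\|y\|_3^3\,\|y\|_9\,G\,dt ,
\end{equation*}
so that the Burkholder-Davis-Gundy and Cauchy-Schwarz inequalities imply
\begin{equation*}
 \EE\sup_{t\le\rho}|M(t)|\le C\,\EE\langle M\rangle_\rho^{1/2}\le CY^{1/2}J^{1/2}.
\end{equation*}
Hence \eqref{EQ10} leads to $Y\le C(Q+Y^{1/3}Q^{2/3}+Y^{2/3}Q^{1/3})$, and thus to $Y\le CQ$. We let $n\to\infty$, use \eqref{EQ04} once more, and sum over $j$, obtaining $\EE\,\cE(z)\le C_2Q$.

For general data, let $z^N$ correspond to the $N$-th Fej\'er means of $z_0$, $f$, and~$g$. These means do not increase $L^p$ norms and converge in $L^p$ for $p<\infty$. By dominated convergence, they converge to the data in the norm $Q^{1/3}$. The estimate just proved, applied to $z^N-z^{N'}$, shows that $\EE\sup_t\|z^N-z^{N'}\|_3^3\to0$ as $N,N'\to\infty$. Therefore, a subsequence converges almost surely in $\Ls$, uniformly in $t\ge0$. The limit is adapted and continuous. It satisfies the weak formulation of \eqref{EQ08}, and so it equals~$z$. The bound on $\EE\,\cE(z)$ follows from lower semicontinuity and Fatou's lemma.
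\end{proof}

\section{Global solutions of the truncated equation}\label{sec03}

\subsection{Truncation and a construction of $L^3$ solutions}

Fix $\delta>0$ such that
\begin{equation}
 34C_1\delta^2\le1\qquad\text{and}\qquad4C_2\delta^3\le1 .
\label{EQ11}
\end{equation}
For $u\in L^3$, define
\begin{equation*}
 \theta_u=\frac{\delta}{\max\{\delta,\|u\|_3\}},\qquad\Pi u=\theta_uu,\qquad F(u)=\Pi u\otimes\Pi u .
\end{equation*}
Thus $F(u)=u\otimes u$ when $\|u\|_3\le\delta$.

\begin{Lemma}[Bounds on the truncated nonlinearity]\label{L03}
For $u,v\in L^3$, we have
\begin{equation*}
 \|F(u)\|_{9/4}\le\delta\|u\|_9
 \qquad\text{and}\qquad
 \|F(u)-F(v)\|_{3/2}\le4\delta\|u-v\|_3 .
\end{equation*}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L03}]
Since $\|\Pi u\|_3\le\delta$ and $|\Pi u|\le|u|$, both bounds follow from H\"older's inequality once we know that $\|\Pi u-\Pi v\|_3\le2\|u-v\|_3$. To check this, assume $\|v\|_3\le\|u\|_3$, so that $\theta_u\le\theta_v$ and $\theta_v\|v\|_3\le\theta_u\|u\|_3$. Then $\Pi u-\Pi v=\theta_u(u-v)-(\theta_v-\theta_u)v$, and
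$(\theta_v-\theta_u)\|v\|_3\le\theta_u(\|u\|_3-\|v\|_3)\le\|u-v\|_3$.
\end{proof}

\begin{Lemma}[A global $L^3$ solution]\label{L04}
Assume \eqref{EQ02} with $\epsilon_\sigma\le\delta$, and let $v_0\colon\Omega\to\Ls$ be $\cF_0$-measurable with $a=\EE\|v_0\|_3^3<\infty$. Then
\begin{equation}
 \partial_tv-\Delta v+\cP\nabla\cdot F(v)=\sigma(t,v)\dot W,\qquad v(0)=v_0,
\label{EQ12}
\end{equation}
has an adapted weak solution on $[0,\infty)$ with continuous paths in $\Ls$, and $\EE\,\cE(v)\le2C_2a$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L04}]
Let $\cB$ be the set of progressively measurable $\Ls$-valued processes $v$, identified when they agree almost everywhere, for which
\begin{equation*}
 \EE\int_0^\infty\|v\|_9^3\,dt\le2C_2a .
\end{equation*}
The measure $\PP\otimes e^{-2t}dt$ is finite, so $\cB$ is contained in the Banach space of progressively measurable $\Ls$-valued processes with the norm $[\,\cdot\,]_{3,1}$. It is nonempty, and it is closed by Fatou's lemma, because a convergent sequence has a subsequence converging in $L^3$ for almost every $(\omega,t)$.

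For $v\in\cB$, set $Sv=Z(v_0,F(v),\sigma(\cdot,v))$. We have $\|F(v)\|_{9/4}\le\delta\|v\|_9$ and $\|\sigma(t,v)\|_3\le\delta\|v\|_9$. Hence Lemma~\ref{L02} applies, and with \eqref{EQ11} it gives
\begin{equation}
 \EE\,\cE(Sv)\le C_2\bigl(a+2\delta^3\cdot2C_2a\bigr)\le2C_2a .
\label{EQ13}
\end{equation}
In particular, $S$ maps $\cB$ into itself. For $v,w\in\cB$, Lemma~\ref{L01} with $\lambda=1$, Lemma~\ref{L03}, and \eqref{EQ02} yield
\begin{equation*}
 [Sv-Sw]_{3,1}^2\le C_1(16\delta^2+\epsilon_\sigma^2)[v-w]_{3,1}^2\le\frac12[v-w]_{3,1}^2 .
\end{equation*}
By the contraction principle, $S$ has a fixed point $v\in\cB$. Its representative $Sv$ has continuous paths, solves \eqref{EQ12}, and satisfies~\eqref{EQ13}.
\end{proof}

\subsection{Removal of the truncation and uniqueness}

\begin{proof}[Proof of Theorem~\ref{T01}]
We take $\delta$ from \eqref{EQ11} and set $c=\delta(16C_2)^{-1/3}$, noting that $2c<\delta$. Let
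\begin{equation*}
 A=\{\|u_0\|_3\le2\epsilon_0/p_0\}\in\cF_0,\qquad v_0=\one_Au_0 .
\end{equation*}
By \eqref{EQ05}, we have $\PP(A^{\mathrm c})\le p_0/2$ and
\begin{equation}
 a=\EE\|v_0\|_3^3\le\min\bigl\{4p_0^{-2}\epsilon_0^3,\ \EE\|u_0\|_3^3\bigr\}.
\label{EQ14}
\end{equation}
With $v$ as in Lemma~\ref{L04}, define $u=v+\one_{A^{\mathrm c}}u_0$ and the stopping time
\begin{equation*}
 \tau=\inf\{t\ge0:\|v(t)\|_3\ge\delta\}\quad\text{on }A,
 \qquad\qquad
 \tau=0\quad\text{on }A^{\mathrm c}.
\end{equation*}
Since $\|v_0\|_3\le2c<\delta$ and $v$ is continuous, $\{\tau>0\}=A$. For $t<\tau$, we have $u=v$ and $F(v)=u\otimes u$, while $u(0)=u_0$ on all of~$\Omega$. Therefore, \eqref{EQ12} stopped at $\tau$ gives \eqref{EQ07}, and $(u,\tau)$ is a solution. The bound \eqref{EQ06} follows from $\EE\,\cE(v)\le2C_2a$ and~\eqref{EQ14}. By Markov's inequality,
\begin{equation*}
 \PP(\tau<\infty)\le\PP(A^{\mathrm c})+\PP\Bigl(\sup_{t\ge0}\|v(t)\|_3\ge\delta\Bigr)
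 \le\frac{p_0}2+\frac{8C_2\epsilon_0^3}{\delta^3p_0^2}\le p_0 .
\end{equation*}
If $\|u_0\|_3\le\epsilon_0$ almost surely, then $\PP(\tau>0)=\PP(A)=1$.

We turn to uniqueness. Let now $(u,\tau)$ and $(v,\eta)$ be any two solutions with the datum $u_0$, and write $w=u-v$ and $\xi=\tau\wedge\eta$. For $n\in\mathbb{N}$, put
\begin{equation*}
 b_n(t)=\bigl\|\bigl(|u(t\wedge\xi)|+|v(t\wedge\xi)|-n\bigr)_+\bigr\|_3,
 \qquad
 \rho_n=\xi\wedge\inf\{t\ge0:b_n(t)\ge\delta\}.
\end{equation*}
The processes $b_n$ are adapted and continuous, and they decrease to $0$ as $n\to\infty$. By Dini's theorem, the convergence is uniform on bounded time intervals. Thus, almost surely, for every $T>0$ we have $\rho_n\ge\xi\wedge T$ for all large~$n$. It therefore suffices to show that $w=0$ on $[0,\rho_n]$ for each fixed~$n$.

With $\chi=\one_{\{t<\rho_n\}}$, set
\begin{equation*}
 y=\chi w,\qquad f=\chi(u\otimes u-v\otimes v),\qquad g=\chi\bigl(\sigma(t,u)-\sigma(t,v)\bigr).
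\end{equation*}
Up to the time $\rho_n$, the process $w$ solves \eqref{EQ08} with the data $(0,f,g)$, whence $y=\chi Z(0,f,g)$. From $|f|\le(|u|+|v|)|y|$, the definition of $\rho_n$, and \eqref{EQ02}, we obtain
\begin{equation*}
 \|f\|_{3/2}\le\delta\|y\|_3+n\|y\|_2,\qquad\|g\|_2\le\epsilon_\sigma\|y\|_3,\qquad\|y\|_3\le n+\delta .
\end{equation*}
Lemma~\ref{L01} then gives
\begin{equation*}
 [y]_{3,\lambda}^2+\lambda^{1/2}[y]_{2,\lambda}^2
 \le C_1\bigl(2\delta^2+\lambda^{-1/2}\epsilon_\sigma^2\bigr)[y]_{3,\lambda}^2+2C_1n^2[y]_{2,\lambda}^2 ,
\end{equation*}
and all terms are finite. Choose $\lambda\ge1$ with $\lambda^{1/2}\ge2C_1(n^2+\epsilon_\sigma^2)$. Since $2C_1\delta^2<1/2$ by \eqref{EQ11}, we conclude that $[y]_{3,\lambda}=0$. As $w$ is continuous and $w(0)=0$, it vanishes on $[0,\rho_n]$ almost surely.
\end{proof}

\begin{Remark}\label{R02}
The proof of uniqueness used neither \eqref{EQ05} nor the smallness of~$\epsilon_\sigma$. Hence, under \eqref{EQ02} with any Lipschitz constant, solutions of \eqref{EQ01} with continuous paths in $L^3$ are pathwise unique for every $\cF_0$-measurable datum in~$\Ls$.
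\end{Remark}

\end{document}
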